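\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newenvironment{proof}{\noindent{\sc Proof.}\hspace{3mm}}{\qed}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\half}{\frac12}

\begin{document}
\title{Dynamic Markov bridges from the Chapman--Kolmogorov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Campi, \c{C}etin and Danilova constructed a process $X$ that is a local martingale in its own filtration and ends at the terminal value of a diffusion $Z$, although it observes $Z$ only as time passes. We give a short proof of their theorem. When the signal $Z$ is frozen between the points of a time grid, the Girsanov density of $X$ is a product of ratios of transition densities, which telescopes by the Chapman--Kolmogorov equation. Refining the grid gives the law of $X$, and both the absence of explosion and the identity $X_1=Z_1$ are read off from that law. The proof uses no filtering equation and no gradient estimate. It also dispenses with three of the original hypotheses, among them the condition on the time change near the terminal date.

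\medskip
\noindent\textbf{AMS classification (2020):} 60H10, 60J60, 60G44
\end{abstract}

\section{Introduction}

Let $B$ and $\beta$ be independent Brownian motions on $[0,1]$, and let $G(t,x;u,z)$ be the transition density of the diffusion $d\xi_t=a(t,\xi_t)dB_t$. A signal $Z$, driven by $\beta$, has the same dynamics as $\xi$ but runs on a clock $V$ with $V(t)>t$ for $t<1$ and $V(1)=1$. Campi, \c{C}etin and Danilova \cite{CCD} proved that, for the appropriate law of $Z_0$, the solution of
\[
dX_t=a(t,X_t)dB_t+a^2(t,X_t)\frac{G_x}{G}(t,X_t;V(t),Z_t)\,dt,\qquad X_0=0,
\]
is a local martingale in its own filtration and satisfies $X_1=Z_1$. They call $X$ a dynamic Markov bridge. Our purpose is to give a simpler proof of this result, which is Theorem 2.1 both in \cite{CCD} and below.

The question comes from models of insider trading, in which the drift of $X$ describes the orders of an insider who learns the value of an asset gradually. The Gaussian case was studied by Back and Pedersen \cite{BP}, F\"ollmer, Wu and Yor \cite{FWY} and Danilova \cite{D}. The proof of the general case in \cite{CCD} has three parts. First, the Gaussian bridge is shown to converge by means of an explicit supermartingale, under a condition on $V(t)-t$ as $t\uparrow1$. Second, a uniform estimate on the logarithmic gradient of the transition density transfers the convergence to general $a$. Third, the conditional law of $Z_t$ given the past of $X$ is identified by checking the Kushner--Stratonovich equation and adapting the uniqueness theorem of Kurtz and Ocone \cite{KO}. The monograph \cite{CDbook} gives a systematic account of the filtering approach.

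We proceed in the opposite order and begin with the identity in law
\begin{equation}\label{law}
\big((X_t)_{t\le T},\,Z_T\big)\ \stackrel{d}{=}\ \big((\xi_t)_{t\le T},\,\xi_{V(T)}\big),\qquad T<1.
\end{equation}
It contains the local martingale property. It also contains the bridge property, since $\xi_T-\xi_{V(T)}\to0$ as $T\uparrow1$. Thus the first two parts of the original proof are not needed. In place of the third, we observe that (\ref{law}) is an exact consequence of the Chapman--Kolmogorov equation when the signal is frozen between grid points, and we let the mesh tend to zero.

The ingredients have antecedents. While the signal is frozen, $X$ is an ordinary Markov bridge, that is, a Doob $h$-transform of $\xi$ (see \cite{FPY,CD16}). The identity (\ref{law}) is an intertwining in the sense of Rogers and Pitman \cite{RP}. Up to the order of its two half-steps, our scheme on the grid is the coupling of Diaconis and Fill \cite{DF}. Miclo \cite{Mi} and Machida \cite{Ma} use time discretizations to construct other intertwined diffusions. The closest general result is Theorem 1 of Budway, Pal and Shkolnikov \cite{BPS}, which obtains intertwinings from a logarithmic gradient drift as above. It concerns time-homogeneous Feller diffusions and assumes that the test functions form a core for the joint generator. We use none of these results. What we add is the observation that, for dynamic bridges, the Girsanov densities of the discrete couplings are explicit and converge in $L^1$ without any global estimate, and that the whole theorem follows from this convergence.

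Section \ref{form} states the theorem and the classical facts on which the proof rests. Section \ref{frozen} treats the frozen signal. Section \ref{general} passes to the limit, completes the proof and discusses the hypotheses that have been removed.

\section{Formulation of the problem and some auxiliary results}\label{form}

We work on a filtered probability space, with filtration $(\cG_t)$ satisfying the usual conditions, that carries two independent $(\cG_t)$-Brownian motions $B$ and $\beta$. Initial values are $\cG_0$-measurable. The signal and the reference diffusion are defined by
\begin{equation}\label{signal}
dZ_t=\sigma(t)a(V(t),Z_t)d\beta_t,\qquad d\xi_t=a(t,\xi_t)dB_t,\qquad V(t):=c+\int_0^t\sigma^2(s)ds.
\end{equation}

\begin{assumption}\label{A1}
$c\in(0,1)$, and $\sigma:[0,1]\to\bbR_+$ is bounded and measurable, with $V(t)>t$ for $t<1$ and $V(1)=1$. The function $a\in C^{1,2}([0,1]\times\bbR)$ is bounded below by a positive constant.
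\end{assumption}

Put $A(t,x):=\int_0^x dy/a(t,y)$, and let $A^{-1}$ be its inverse in the space variable.

\begin{assumption}\label{A2}
The function $b(t,x):=(A_t-\half a_x)(t,A^{-1}(t,x))$ is defined on all of $[0,1]\times\bbR$, and $b$ and $b_x$ are bounded.
\end{assumption}

These are the hypotheses of \cite[Theorem 2.1]{CCD} with three of them left out: the condition on $V$ near $1$ (Assumption 2.1.2 there), the Lipschitz continuity of $b_x$ (part of Assumption 2.2), and the existence and boundedness of $b_t$ (Assumption 2.3). Assumptions \ref{A1} and \ref{A2} are in force throughout.

We need one classical fact about parabolic equations. Suppose $b$ is bounded, continuous, and Lipschitz in $x$ uniformly in $t$. Then the diffusion $d\zeta_t=dB_t+b(t,\zeta_t)dt$ has a transition density $\Gamma(t,x;u,z)$ with $0<\Gamma\le C(u-t)^{-1/2}$. The functions $\Gamma,\Gamma_t,\Gamma_x,\Gamma_{xx}$ are jointly continuous on $\{t<u\}$, and $\Gamma_t+b\Gamma_x+\half\Gamma_{xx}=0$. See \cite[Chap.~6, Sections 4--5]{F}, and \cite{Ar} for positivity. As in \cite{CCD}, we transfer this to $\xi$ by setting
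\[
G(t,x;u,z):=\frac{\Gamma(t,A(t,x);u,A(u,z))}{a(u,z)} .
\]

\begin{proposition}\label{basic}
The equations (\ref{signal}) have unique strong solutions on $[0,1]$, and:
\begin{enumerate}
\item $G>0$ is the transition density of $\xi$. The functions $G,G_t,G_x,G_{xx}$ are jointly continuous on $\{t<u\}$, and $G_t+\half a^2(t,x)G_{xx}=0$. For all $s<t<u$ and all $x,z$,
\begin{equation}\label{CK}
\int_\bbR G(s,x;t,y)\,G(t,y;u,z)\,dy=G(s,x;u,z).
\end{equation}
\item $Z$ is a Markov process. Its transition kernel from time $s$ to time $t$ is $G(V(s),z;V(t),y)dy$ if $V(s)<V(t)$, and $\delta_z(dy)$ if $V(s)=V(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficients in (\ref{signal}) are locally Lipschitz in space. By It\^o's formula, $A(t,\xi_t)$ solves the equation for $\zeta$, and $A(V(t),Z_t)$ also has bounded drift and volatility. So there is no explosion, and the first assertion follows by a change of variables and the chain rule. Note that (\ref{CK}) holds for every $z$ because both sides are continuous in $z$.

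For the second assertion, start $\xi$ at time $c$ from $Z_0$. Then $\xi_{V(t)}-\xi_c$ is a continuous local martingale with bracket $\int_0^t\sigma^2(s)a^2(V(s),\xi_{V(s)})ds$. Hence $\xi_{V(\cdot)}$ is a weak solution of the equation for $Z$, and has the same law as $Z$.
\end{proof}

Let $\rho(t,x,z):=G(t,x;V(t),z)$, and consider for $t<1$ the equation
\begin{equation}\label{SDE}
dX_t=a(t,X_t)dB_t+a^2(t,X_t)\frac{\rho_x(t,X_t,Z_t)}{\rho(t,X_t,Z_t)}\,dt .
\end{equation}
We write $P^{x,z}$ for the probability when $X_0=\xi_0=x$ and $Z_0=z$, and we put
\[
\mu(dz):=G(0,0;c,z)dz,\qquad \bbP:=\int_\bbR P^{0,z}\mu(dz).
\]
Under each of these measures $\xi$ and $Z$ are independent. The conditions required of a dynamic bridge in \cite{CCD} are the following.
\begin{itemize}
\item[\bf C1] Equation (\ref{SDE}) has a unique strong solution on $[0,T]$ for each $T<1$, and $(X,Z)$ is a Markov process under the family $(P^{x,z})$.
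\item[\bf C2] For every $z$, $P^{0,z}$-a.s., the limit $X_1:=\lim_{t\uparrow1}X_t$ exists and equals $Z_1$.
\item[\bf C3] Under $\bbP$, $(X_t)_{t\in[0,1]}$ is a local martingale in its own filtration $(\cF^X_t)$.
\end{itemize}

\begin{theorem}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, conditions {\bf C1}--{\bf C3} hold. Moreover, {\bf C2} holds under every $P^{x,z}$. Under $\bbP$ the process $X$ has the law of $\xi$, and $\bbP[Z_t\in dz\,|\,\cF^X_t]=\rho(t,X_t,z)dz$ for $t<1$.
\end{theorem}

The coefficients of (\ref{SDE}) and their $x$-derivatives are continuous on $[0,1)\times\bbR^2$, and the equation for $Z$ does not involve $X$. The standard theory of locally Lipschitz equations therefore applies (see \cite[Chap.~V]{P} and \cite[Chap.~IV]{IW}). From any initial time and position there is a unique strong solution up to a lifetime $\tau\le1$, and $\tau<1$ only if $X$ is unbounded on $[0,\tau)$. The law of $(X,Z)$ up to its exit from a bounded set is unique, and $(X,Z)$ killed at $\tau$ is a time-inhomogeneous strong Markov process. That $\tau=1$ will be a consequence of the proof.

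For $t<u$ let $\theta(t,x;u,z):=a(t,x)\frac{G_x}{G}(t,x;u,z)$, which is a continuous function. For $t<1$ define
\[
\theta_t:=\theta(t,\xi_t;V(t),Z_t),\qquad L_t:=\exp\Big(\int_0^t\theta_sdB_s-\half\int_0^t\theta_s^2ds\Big),
\]
and let $S_m:=\inf\{t:|\xi_t|\vee|Z_t|\ge m\}$. The next lemma is the usual form of Girsanov's theorem in the presence of explosion (cf.~\cite[Section 3.7]{McK}).

\begin{lemma}\label{gir}
For $T<1$ and every measurable $\Phi\ge0$ on $C([0,T],\bbR^2)$,
\[
E^{x,z}[\Phi(X,Z);\,\tau>T]=E^{x,z}[\Phi(\xi,Z)L_T].
\]
By integration, the same holds under $\bbP$.
\end{lemma}

\begin{proof}
The integrand $\theta_t$ is bounded for $t<T\wedge S_m$, so $L_{T\wedge S_m}$ is a probability density. Under the measure it defines, $\widetilde B_t:=B_t-\int_0^{t\wedge T\wedge S_m}\theta_sds$ and $\beta$ are independent Brownian motions, and $\xi$ solves (\ref{SDE}), driven by $\widetilde B$, up to time $T\wedge S_m$. By uniqueness in law, the formula holds for every $\Phi$ that vanishes on the paths leaving $(-m,m)^2$. Let $m\to\infty$ and use monotone convergence.
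\end{proof}

\section{The case of a frozen signal}\label{frozen}

Let $s\le t<u$, and let $Y$ be $\cG_s$-measurable. It\^o's formula and the equation $G_t+\half a^2G_{xx}=0$ give $dG(r,\xi_r;u,Y)=(G\theta)(r,\xi_r;u,Y)dB_r$ on $[s,t]$. Hence
\begin{equation}\label{ratio}
\exp\Big(\int_s^t\theta(r,\xi_r;u,Y)dB_r-\half\int_s^t\theta^2(r,\xi_r;u,Y)dr\Big)=\frac{G(t,\xi_t;u,Y)}{G(s,\xi_s;u,Y)} .
\end{equation}

Fix $T\in(0,1)$ and let $\delta:=\min_{t\le T}(V(t)-t)>0$. For $n\ge2/\delta$ put $t_k:=kT/n$ and $v_k:=V(t_k)$, so that $v_k\ge t_{k+1}+\delta/2$ for $k<n$. We freeze the signal and its clock on each interval of the grid:
\[
\theta^n_t:=\theta(t,\xi_t;v_k,Z_{t_k})\quad\mbox{for }t\in[t_k,t_{k+1}),\qquad
L^n_t:=\exp\Big(\int_0^t\theta^n_sdB_s-\half\int_0^t(\theta^n_s)^2ds\Big).
\]
By (\ref{ratio}),
\begin{equation}\label{prod}
L^n_T=\prod_{k=0}^{n-1}\frac{G(t_{k+1},\xi_{t_{k+1}};v_k,Z_{t_k})}{G(t_k,\xi_{t_k};v_k,Z_{t_k})} .
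\end{equation}
Below, conditioning on $\xi$ or on $Z$ means conditioning on the whole path.

\begin{lemma}\label{tele}
For every bounded measurable $f$,
\begin{equation}\label{key}
\bbE[L^n_Tf(Z_T)\,|\,\xi]=\int_\bbR f(z)\rho(T,\xi_T,z)\,dz .
\end{equation}
In particular $\bbE[L^n_T\,|\,\xi]=1$. Also $\bbE[L^n_T\,|\,Z]=1$.
\end{lemma}

\begin{proof}
Let $K_k$ be the transition kernel of $Z$ from $t_k$ to $t_{k+1}$, and write $x_k:=\xi_{t_k}$. Since $\xi$ and $Z$ are independent, the left side of (\ref{key}) equals
\[
\int_{\bbR^{n+1}}f(z_n)\,G(t_0,x_0;v_0,z_0)\,dz_0\prod_{k=0}^{n-1}\frac{G(t_{k+1},x_{k+1};v_k,z_k)}{G(t_k,x_k;v_k,z_k)}\,K_k(z_k,dz_{k+1}).
\]
The density of $Z_0$ cancels the first denominator. By Proposition \ref{basic}, integrating out $z_0$ turns $G(t_1,x_1;v_0,z_0)dz_0\,K_0(z_0,dz_1)$ into $G(t_1,x_1;v_1,z_1)dz_1$. This cancels the second denominator, and so on. After $n$ steps we are left with $\int f(z_n)G(t_n,x_n;v_n,z_n)dz_n$, which proves (\ref{key}).

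For the last claim, fix the path of $Z$ instead, and integrate out $\xi_{t_n},\dots,\xi_{t_1}$ in this order. By (\ref{CK}), the $k$-th factor of (\ref{prod}) has mean one given $Z$ and $\xi_{t_0},\dots,\xi_{t_k}$.
\end{proof}

\section{The general case}\label{general}

\subsection{Conditional distribution of $Z$}

Lemma \ref{tele} shows that weighting by $L^n_T$ changes neither the law of $\xi$ nor that of $Z$. This prevents any loss of mass in the limit.

\begin{lemma}\label{conv}
$L^n_T\to L_T$ in $L^1(\bbP)$.
\end{lemma}

\begin{proof}
The paths of $\xi$, $Z$ and $V$ are continuous, and $\theta$ is uniformly continuous on each compact set
\[
H_m:=\{(t,x,u,z):0\le t\le T,\ t+\delta/2\le u\le1,\ |x|\vee|z|\le m\}.
\]
Therefore $\sup_{t<T}|\theta^n_t-\theta_t|\to0$ a.s., and $L^n_T\to L_T$ in probability.

It remains to check uniform integrability. Since $\bbE[L^n_T\,|\,\xi]=\bbE[L^n_T\,|\,Z]=1$,
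\[
\bbE[L^n_T;\,S_m\le T]\le\bbP\Big(\max_{t\le T}|\xi_t|\ge m\Big)+\bbP\Big(\max_{t\le T}|Z_t|\ge m\Big)=:\varepsilon_m ,
\]
and $\varepsilon_m\to0$. For $t<T\wedge S_m$ we have $|\theta^n_t|\le C_m:=\max_{H_m}|\theta|$, so $\bbE[(L^n_{T\wedge S_m})^2]\le e^{C_m^2}$. Consequently
\[
\sup_n\bbE[L^n_T;\,L^n_T>M]\le\varepsilon_m+e^{C_m^2}/M .
\]
Let $M\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proposition}\label{plaw}
Under $\bbP$, $\tau=1$ a.s., and (\ref{law}) holds for every $T\in(0,1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{conv}, (\ref{key}) holds with $L_T$ in place of $L^n_T$. Let $F\ge0$ and $f\ge0$ be bounded and measurable on $C([0,T])$ and on $\bbR$, respectively. Using Lemma \ref{gir}, then (\ref{key}), then the Markov property of $\xi$, we obtain
\begin{align*}
\bbE[F(X)f(Z_T);\,\tau>T]&=\bbE[F(\xi)f(Z_T)L_T]\\
&=\bbE\Big[F(\xi)\int_\bbR f(z)G(T,\xi_T;V(T),z)dz\Big]=\bbE[F(\xi)f(\xi_{V(T)})].
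\end{align*}
The choice $F=f=1$ gives $\bbP(\tau>T)=1$, and (\ref{law}) follows.
\end{proof}

\subsection{Absence of explosion and the bridge property}

Let $N$ be the event that either $\tau<1$, or $\tau=1$ and $X_t$ fails to converge to $Z_1$ as $t\uparrow1$.

\begin{proposition}\label{bridge}
$\bbP(N)=0$, and $P^{x,z}(N)=0$ for every $(x,z)\in\bbR^2$.
\end{proposition}

\begin{proof}
Under $\bbP$, the process $(X_t)_{t<1}$ has the law of $(\xi_t)_{t<1}$, so it converges a.s.\ as $t\uparrow1$. Moreover, $X_T-Z_T$ has the law of $\xi_T-\xi_{V(T)}$, which tends to $0$ as $T\uparrow1$. The limit of $X$ is therefore $Z_1$, and $\bbP(N)=0$.

To reach every starting point, let $g(s,x,z)$ be the probability of $N$ for the system started from $(x,z)$ at time $s\in(0,1)$. By the Markov property, $\bbE[g(s,X_s,Z_s)]=\bbP(N)=0$. By (\ref{law}), $(X_s,Z_s)$ has under $\bbP$ the strictly positive density $G(0,0;s,x)\rho(s,x,z)$. Hence $g(s,\cdot,\cdot)=0$ Lebesgue-almost everywhere.

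Now fix $(x,z)$ and put $t_*:=\max\{t:V(t)=c\}$. Since $c<1$, we have $t_*<1$, and so $t_*<V(t_*)=c$. For $s\in(t_*,1)$ the independent variables $\xi_s$ and $Z_s$ both have densities under $P^{x,z}$. The Markov property and Lemma \ref{gir} then give
\[
P^{x,z}(N,\ \tau>s)=E^{x,z}[g(s,X_s,Z_s);\,\tau>s]=E^{x,z}[g(s,\xi_s,Z_s)L_s]=0 .
\]
Letting $s\downarrow t_*$, we get $P^{x,z}(N,\ \tau>t_*)=0$. On $[0,t_*]$ we have $V=c$ and $Z=z$, so the signal is already frozen. By Lemma \ref{gir}, (\ref{ratio}) and (\ref{CK}),
\[
P^{x,z}(\tau>t_*)=E^{x,z}[L_{t_*}]=\frac{E^{x,z}[G(t_*,\xi_{t_*};c,z)]}{G(0,x;c,z)}=1 .
\]
Thus $P^{x,z}(N)=0$.
\end{proof}

\begin{remark}\label{later}
There is no explosion from a later starting time $r<1$ either. If $V(r)<1$, the last paragraph of the proof applies with $r$ and $V(r)$ in place of $0$ and $c$. If $V(r)=1$, the signal is constant after $r$, and the last display applies with any $T\in(r,1)$ in place of $t_*$.
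\end{remark}

\subsection{Proof of the main result and comments on the hypotheses}

\noindent{\sc Proof of Theorem \ref{main}.}\hspace{3mm}
By Proposition \ref{bridge} and Remark \ref{later}, the unique local strong solution of (\ref{SDE}) does not explode before time $1$, so $(X,Z)$ is an $\bbR^2$-valued Markov process on $[0,1)$. Proposition \ref{bridge} also gives {\bf C2} under every $P^{x,z}$. The Markov property extends to time $1$ because $(X_1,Z_1)=(Z_1,Z_1)$ and $Z$ is Markov with respect to $(\cG_t)$. This proves {\bf C1} and {\bf C2}.

By Proposition \ref{plaw} and continuity, $(X_t)_{t\in[0,1]}$ has under $\bbP$ the law of $(\xi_t)_{t\in[0,1]}$. The process $\xi$, stopped on leaving $(-m,m)$, is a bounded martingale in its own filtration. This property depends only on the law, so $X$ has it too, which gives {\bf C3}. Finally, the formula for the conditional distribution of $Z_t$ restates (\ref{law}) for $t>0$, and is the definition of $\mu$ for $t=0$.
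\qed

\begin{remark}
The condition on $V$ that we have removed is a real restriction. With $D(t):=V(t)-t$, it reads $\lambda^2\Lambda\log\Lambda\to0$ as $t\uparrow1$, where
\[
\lambda(t):=\exp\Big(-\int_0^t\frac{ds}{D(s)}\Big),\qquad \Lambda(t):=\int_0^t\frac{1+\sigma^2(s)}{\lambda^2(s)}ds .
\]
Differentiation shows that $c+\Lambda=D\lambda^{-2}$, and $\Lambda\to\infty$ because $\lambda(t)\le1-t$. The condition is therefore equivalent to $D(t)\int_0^tds/D(s)\to0$.

Let $s_j:=1-2^{-j}$ for $j\ge0$. Put $D(s_j):=2^{-j-3}$, let $D:=4^{-j-3}$ on the middle half of $[s_j,s_{j+1}]$, and interpolate linearly. Then $|D'|<1$, so Assumption \ref{A1} holds with $c=1/8$ and $\sigma^2=1+D'$. However, $D(s_{j+1})\int_0^{s_{j+1}}ds/D(s)\ge1$ for every $j$.
\end{remark}

\begin{remark}
The argument uses only Proposition \ref{basic} and the local Lipschitz continuity of the coefficients. It therefore applies to $d\xi_t=a(t,\xi_t)dB_t+\gamma(t,\xi_t)dt$, with $\gamma$ and $\gamma_x$ continuous, whenever that proposition holds with the corresponding backward equation. One adds $\gamma(t,X_t)dt$ to (\ref{SDE}) and $\sigma^2(t)\gamma(V(t),Z_t)dt$ to the signal, and replaces {\bf C3} by the equality in law of $X$ and $\xi$. This covers the Ornstein--Uhlenbeck bridge of \cite[Example 4.1]{CCD}, again with no condition on the rate at which $V(t)-t$ vanishes.
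\end{remark}

\end{document}
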